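# Counting parabolic double cosets by their maximal presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billey, Konvalinka, Petersen, Slofstra and Tenner expressed the number of parabolic double cosets with a given minimal element, in any Coxeter group of finite rank, in terms of finitely many linearly recurrent sequences. We give a short proof of their theorem by counting maximal presentations instead of lex-minimal ones. Maximal presentations are the four-colorings of a graph that obey a single rule, and all the recurrences come from one $5\times5$ matrix. The uniqueness of lex-minimal presentations follows as a corollary.

## 1. Introduction

Any two subgroups $H$ and $K$ of a group cut it into double cosets $HgK$. When the group comes from a Coxeter system $(W,S)$ of finite rank and the subgroups are generated by subsets $I,J\subseteq S$, we obtain the *parabolic double cosets* $W_IwW_J$. These underlie Solomon's descent algebra [7], and when marked with $I$ and $J$ they are the faces of Petersen's two-sided Coxeter complex [6]. Without the marking they are harder to count, since one subset of $W$ can arise from many pairs $(I,J)$. Each has a unique shortest element, so the count can be made one element at a time.

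**Definition 1.1.** For $w\in W$, let $c_w$ be the number of parabolic double cosets whose minimal element is $w$.

Billey, Konvalinka, Petersen, Slofstra and Tenner [1] computed $c_w$ using their *marine model*, which sorts the ascents of $w$ into floats, ropes, tethers, rafts and wharfs. We recall these in Section 3. The purpose of this paper is to reprove their main result [1, Theorems 1.2 and 1.6], which we state together with its recurrences.

**Theorem 1.2.** *There are finitely many sequences $(b^K_m)_{m\ge0}$ of positive integers such that, for all $n$ and all $w\in S_n$,*
$$c_w=2^{|\mathrm{Floats}(w)|}\sum_{T\subseteq \mathrm{Tethers}(w)}\ \prod_{\mathcal R\in \mathrm{Rafts}(w)} b_{|\mathcal R|}^{K(\mathcal R,T)}.$$
*Each of them satisfies*
$$b_m=6b_{m-1}-13b_{m-2}+16b_{m-3}-11b_{m-4}+4b_{m-5}\qquad(m\ge5).\tag{1}$$

**Theorem 1.3.** *There are finitely many sequences $(b^K_m)_{m\ge0}$ of nonnegative integers such that, for every Coxeter system $(W,S)$ of finite rank and every $w\in W$,*
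$$c_w=2^{|\mathrm{Floats}(w)|}\sum_{T\subseteq \mathrm{Tethers}(w)}\ \sum_{U}\ \prod_{\mathcal R\in \mathrm{Rafts}(w)} b_{|\mathcal R|}^{K(\mathcal R,T,U)}.$$
*Here $U$ runs over the legal decorations of the wharfs (Definition 5.1), which do not depend on the sizes of the rafts. Each sequence satisfies*
$$b_m=7b_{m-1}-19b_{m-2}+29b_{m-3}-27b_{m-4}+15b_{m-5}-4b_{m-6}\qquad(m\ge6).\tag{2}$$

In [1] the inner sum is written over $U\subseteq\mathrm{Wharfs}(w)$. As explained in [1, Theorem 4.26 and Remark 4.27], it too runs over fillings of the wharfs with labels on the adjacent half-edges. Our labels differ from theirs. The sequences in Theorem 1.3 can also be made positive; see Remark 5.4.

The proof in [1] classifies the minimal presentations of a coset and selects the lex-minimal one. It then counts these with an eight-state automaton, eleven half-edge labels and a table of 45 generating functions. We count maximal presentations, whose uniqueness is immediate. Color an ascent $\mathsf L$, $\mathsf R$, $\mathsf D$ or $\mathsf O$ according as it is used on the left only, on the right only, on both sides, or not at all. We show that a presentation is maximal exactly when

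> every ascent that is available on both sides, but is colored $\mathsf L$ or $\mathsf R$, is joined to the opposite color by a path whose interior is colored $\mathsf D$.

This one rule handles rafts and wharfs alike.

Several ingredients are taken from [1]: the marine model, the maximal presentation, the use of transfer matrices, and the idea of labeling half-edges at wharfs. The path argument in Lemma 3.1 is adapted from the proof of [1, Lemma 4.6]. Browning [4] used maximal presentations to find the total number of parabolic double cosets in $S_n$, and his Proposition 3.1 is a type $A$ form of our maximality criterion. They also appear in Kobayashi's work on finite Coxeter groups [5]. Our contribution is the coloring rule and the count of $c_w$ that it gives. No result of [1], [4] or [5] is assumed.

Section 2 states the two standard facts we use, and Section 3 proves the coloring rule. Section 4 treats rafts and the symmetric group, and Section 5 treats arbitrary Coxeter groups. Section 6, which is not needed for the enumeration, recovers lex-minimal presentations.

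## 2. Background

Write $\ell$ for the length function of $(W,S)$ and $e$ for the identity. The *Coxeter graph* joins two elements of $S$ when they do not commute. The *ascent sets* of $w$ are
$$\mathrm{Asc}_L(w)=\{s\in S:\ell(sw)>\ell(w)\},\qquad \mathrm{Asc}_R(w)=\{s\in S:\ell(ws)>\ell(w)\}.$$

**Proposition 2.1** ([2, Theorem 3.3.1]). *Every word in $S$ can be made reduced by braid moves and deletions of factors $ss$. Any two reduced words for an element are related by braid moves.*

In particular, reduced words for elements of $W_I$ use only letters of $I$.

**Proposition 2.2** ([3, Ch. IV, §1, Exercise 3]). *The coset $C=W_IwW_J$ has a unique element of minimal length. This element is $w$ if and only if $I\subseteq\mathrm{Asc}_L(w)$ and $J\subseteq\mathrm{Asc}_R(w)$. In that case every element of $C$ can be written as $uwv$ with $u\in W_I$, $v\in W_J$ and $\ell(uwv)=\ell(u)+\ell(w)+\ell(v)$.*

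Taking $I$ or $J$ empty gives
$$\ell(uw)=\ell(u)+\ell(w),\qquad \ell(wv)=\ell(w)+\ell(v)\tag{3}$$
for all $u\in W_{\mathrm{Asc}_L(w)}$ and $v\in W_{\mathrm{Asc}_R(w)}$.

## 3. Maximal presentations and the marine model

Fix $w\in W$. From now on, a *pair* $(I,J)$ has $I\subseteq\mathrm{Asc}_L(w)$ and $J\subseteq\mathrm{Asc}_R(w)$, and we say that it *presents* $W_IwW_J$.

### 3.1. Identifying maximal presentations

If $(I,J)$ presents $C$, then $I$ and $J$ are contained in
$$I_C=\{s\in S:sC=C\}\quad\text{and}\quad J_C=\{t\in S:Ct=C\},$$
respectively. Hence $C\subseteq W_{I_C}wW_{J_C}\subseteq C$, so $(I_C,J_C)$ presents $C$. Thus $c_w$ is the number of *maximal* pairs: those for which no $s\in S\setminus I$ has $sC=C$ and no $t\in S\setminus J$ has $Ct=C$.

**Lemma 3.1.** *Let $(I,J)$ present $C$, and let $s\in S\setminus I$. Let $X$ be the connected component of $s$ in the subgraph of the Coxeter graph induced by $I'=I\cup\{s\}$. Then $sC=C$ if and only if $X\subseteq wJw^{-1}$.*

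*Proof.* Suppose that $X\subseteq wJw^{-1}$. Since $W_{I'}=W_{I'\setminus X}W_X$, we have
$$sC\subseteq W_{I'}wW_J=W_{I'\setminus X}\,wW_J\subseteq C.$$
Equality holds because $s^2=e$.

Conversely, suppose that $sC=C$. Then $W_{I'}w\subseteq C$, so $I'\subseteq\mathrm{Asc}_L(w)$. Let $s=s_0,\dots,s_k$ be a path of distinct vertices in $X$, and put $x=s_0\cdots s_k$. No braid move or deletion applies to this word, so it is the only reduced word for $x$. Therefore every element of $I$ is a left ascent of $x$, and by (3) also of $xw$.

Write $xw=uwv$ as in Proposition 2.2. If $u\neq e$, the first letter of a reduced word for $u$ is an element of $I$ that shortens $xw$, which is impossible. So $x\in wW_Jw^{-1}$. The same holds for $s_0\cdots s_{k-1}$, and hence $s_kw=wv'$ for some $v'\in W_J$. By (3) we have $\ell(v')=1$, so $s_k\in wJw^{-1}$. Every vertex of $X$ ends such a path. ∎

### 3.2. Coloring the ocean

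Put $A=\mathrm{Asc}_L(w)$ and $B=w\,\mathrm{Asc}_R(w)\,w^{-1}$. The elements of $A\cap B$ are *planks*, and the other elements of $A\cup B$ are *large ascents*. Every $s\in B\cap S$ is a plank, because $sw=wt$ for a right ascent $t$.

The *ocean* $\Gamma$ is the graph on $A\cup B$ in which two vertices are adjacent if they do not commute and at least one is a plank. It is the $w$-ocean of [1] with each plank contracted to a point; compare [1, Section 5].

Given a pair $(I,J)$, color a vertex $\mathsf L$ if it lies in $I$ only, $\mathsf R$ if it lies in $wJw^{-1}$ only, $\mathsf D$ if it lies in both, and $\mathsf O$ otherwise. This identifies pairs with *colorings* of $\Gamma$. A plank may take any of the four colors, a vertex of $A\setminus B$ is $\mathsf O$ or $\mathsf L$, and a vertex of $B\setminus A$ is $\mathsf O$ or $\mathsf R$. We call $\mathsf L$ and $\mathsf R$ *opposite*.

**Definition 3.2.** A vertex *sees* a color if there is a walk from it to another vertex of that color, with all interior vertices colored $\mathsf D$. A plank is *unbalanced* if it is colored $\mathsf L$ or $\mathsf R$ and does not see the opposite color. Otherwise it is *balanced*. A coloring is *balanced* if all its planks are.

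The walk may be a single edge, and it can always be shortened to a path.

**Theorem 3.3.** *Let $(I,J)$ present $C$, and let $s\in S\setminus I$ and $t\in S\setminus J$.*

(a) *$sC=C$ if and only if $s$ is an unbalanced plank colored $\mathsf R$.*

(b) *$Ct=C$ if and only if $wtw^{-1}$ is an unbalanced plank colored $\mathsf L$.*

*Consequently, $c_w$ is the number of balanced colorings of $\Gamma$.*

*Proof.* Take $X$ as in Lemma 3.1. If $X\subseteq wJw^{-1}$, then $s$ is a plank colored $\mathsf R$, so in proving (a) we may assume that it is one. The other vertices of $X$ are colored $\mathsf L$ or $\mathsf D$, and $X\subseteq wJw^{-1}$ says that none is $\mathsf L$. If one is, a shortest path in $X$ from $s$ to an $\mathsf L$ shows that $s$ sees $\mathsf L$. Conversely, a path by which $s$ sees $\mathsf L$ lies in $I\cup\{s\}$, and hence in $X$. This proves (a).

For (b), apply (a) to $C^{-1}=W_Jw^{-1}W_I$. Conjugation by $w$ carries the colored ocean of $w^{-1}$ to that of $w$, exchanging $\mathsf L$ and $\mathsf R$.

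Together, (a) and (b) say that a pair is maximal exactly when its coloring is balanced. ∎

### 3.3. The marine model

A large ascent is a *float*, a *rope* or a *tether* according as it has zero, one or more neighbors in $\Gamma$. The *wharfs* are the planks that have at least three neighbors, including at least two planks, together with further planks chosen so that every cycle of planks contains a wharf. The *rafts* are the connected components formed by the remaining planks.

A plank in a raft has at most two plank neighbors, and if it has two then it has no other neighbors. So a raft $\mathcal R$ is a path $p_1,\dots,p_m$, where $m=|\mathcal R|$. The edges leaving it can be divided between two *ends*, at $p_1$ and $p_m$, so that each end is either

- *moored*: it has a single edge, which goes to a wharf, or
- *free*: its edges, if any, go to large ascents.

A raft of size one also has two ends, and we fix such a division for it.

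## 4. Enumeration in the symmetric group

### 4.1. Counting along a raft

This subsection applies to every Coxeter group. A coloring of a raft is a word in $\mathsf O,\mathsf L,\mathsf R,\mathsf D$.

**Definition 4.1.** Let $\alpha,\beta\subseteq\{\mathsf L,\mathsf R\}$. A word is *$(\alpha,\beta)$-balanced* if, after its $\mathsf D$'s are erased, every $\mathsf L$ and every $\mathsf R$ has a neighbor of the opposite color. Here the members of $\alpha$ count as neighbors of the first remaining letter, and those of $\beta$ as neighbors of the last. Let $a_m(\alpha,\beta)$ be the number of such words of length $m$.

In a colored graph, say that a vertex colored $\mathsf O$ *offers* nothing, a vertex colored $\mathsf L$ or $\mathsf R$ offers its own color, and a vertex colored $\mathsf D$ offers those of $\mathsf L,\mathsf R$ that it sees.

**Lemma 4.2.** *In a coloring of $\Gamma$, let $\alpha$ and $\beta$ be the sets of colors offered by the vertices attached to the two ends of a raft. The planks of the raft are all balanced if and only if its word is $(\alpha,\beta)$-balanced.*

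*Proof.* Follow the raft in either direction from a plank colored $\mathsf L$ or $\mathsf R$. If there is a letter other than $\mathsf D$ in that direction, a path through $\mathsf D$'s can reach the first such letter and can go no further. If there is none, the plank sees the opposite color through that end exactly when an attached vertex offers it. ∎

**Proposition 4.3.** *Each sequence $a_m(\alpha,\beta)$ satisfies* (1).

*Proof.* Read a word from left to right, skipping $\mathsf D$'s. Remember the last letter, and prime it if it is an $\mathsf L$ or $\mathsf R$ that still needs an opposite neighbor. The transitions are as follows, where a dash means that the word is rejected.

| state | read $\mathsf O$ | read $\mathsf L$ | read $\mathsf R$ | read $\mathsf D$ |
|:-:|:-:|:-:|:-:|:-:|
| $\mathsf O$ | $\mathsf O$ | $\mathsf L'$ | $\mathsf R'$ | $\mathsf O$ |
| $\mathsf L$ | $\mathsf O$ | $\mathsf L'$ | $\mathsf R$ | $\mathsf L$ |
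| $\mathsf R$ | $\mathsf O$ | $\mathsf L$ | $\mathsf R'$ | $\mathsf R$ |
| $\mathsf L'$ | – | – | $\mathsf R$ | $\mathsf L'$ |
| $\mathsf R'$ | – | $\mathsf L$ | – | $\mathsf R'$ |

A final state is accepted if it is unprimed or if its opposite color lies in $\beta$. For $\alpha=\varnothing,\{\mathsf L\},\{\mathsf R\}$ we start in state $\mathsf O,\mathsf L,\mathsf R$, respectively. In these cases $a_m(\alpha,\beta)$ is a sum of entries in fixed positions of $M^m$, where
$$M=\begin{pmatrix}2&0&0&1&1\\1&1&1&1&0\\1&1&1&0&1\\0&0&1&1&0\\0&1&0&0&1\end{pmatrix}.$$
For any given word, at most one of the two possible members of $\alpha$ matters. This gives the remaining case:
$$a_m(\{\mathsf L,\mathsf R\},\beta)=a_m(\{\mathsf L\},\beta)+a_m(\{\mathsf R\},\beta)-a_m(\varnothing,\beta).$$

On column vectors of the forms $(p,q,q,r,r)$ and $(0,q,-q,r,-r)$, the matrix $M$ acts by
$$\begin{pmatrix}2&0&2\\1&2&1\\0&1&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\-1&1\end{pmatrix}.$$
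Its characteristic polynomial is therefore
$$\chi(t)=(t^3-5t^2+7t-4)(t^2-t+1)=t^5-6t^4+13t^3-16t^2+11t-4,$$
and (1) follows from the Cayley–Hamilton theorem. ∎

Up to reversing words and exchanging $\mathsf L$ with $\mathsf R$, the initial values are these.

| $\alpha$ | $\beta$ | $a_0,\dots,a_4$ |
|:-:|:-:|:--|
| $\varnothing$ | $\varnothing$ | 1, 2, 6, 20, 66 |
| $\{\mathsf L\}$ | $\varnothing$ | 1, 3, 9, 28, 89 |
| $\{\mathsf L,\mathsf R\}$ | $\varnothing$ | 1, 4, 12, 36, 112 |
| $\{\mathsf L\}$ | $\{\mathsf L\}$ | 1, 3, 11, 37, 119 |
| $\{\mathsf L\}$ | $\{\mathsf R\}$ | 1, 4, 12, 37, 118 |
| $\{\mathsf L,\mathsf R\}$ | $\{\mathsf L\}$ | 1, 4, 14, 46, 148 |
| $\{\mathsf L,\mathsf R\}$ | $\{\mathsf L,\mathsf R\}$ | 1, 4, 16, 56, 184 |

They agree with [1, Table 1], so these are exactly the $a$-sequences of that paper.

### 4.2. Completing the count

*Proof of Theorem 1.2.* The Coxeter graph of $S_n$ is a path, so a plank has at most two neighbors in $A$ and at most two in $B$. Hence no wharfs are needed, all ends are free, and at most four edges leave any raft.

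Fix the set $T$ of tethers not colored $\mathsf O$. For each end of $\mathcal R$, let $K(\mathcal R,T)$ record the colors offered by its tethers and the numbers of its ropes in $A$ and in $B$. There are finitely many possible records $K$. Each coloring of the ropes determines the offered sets $\alpha$ and $\beta$, and we define
$$b^K_m=\sum_{\text{colorings of the ropes}}a_m(\alpha,\beta).$$
This sequence satisfies (1). It is positive because the word $\mathsf O\cdots\mathsf O$ is always counted.

Each rope is attached to just one raft. By Lemma 4.2, once $T$ is fixed, a balanced coloring consists of a free choice for each float and, independently for each raft $\mathcal R$, one of $b^{K(\mathcal R,T)}_{|\mathcal R|}$ choices for that raft and its ropes. Now apply Theorem 3.3. ∎

**Example 4.4.** The permutation $w=7123546$ has two floats, no tethers and one raft, of size two. One end of the raft has a rope in $A$ and a rope in $B$, and the other end has none. Thus $c_w=2^2(6+9+9+12)=144$.

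## 5. Enumeration in general Coxeter groups

### 5.1. Labels near wharfs

Rafts that meet at a wharf are no longer independent. We restore independence by recording what the wharf sees along each of them.

Let each raft *carry* the ropes attached to it, or some four of them if there are more. All other ropes, including those attached to wharfs, are *spare*. A coloring of $\Gamma$ gives each moored end a *label*, as follows.

- If the raft has a letter other than $\mathsf D$, let $x$ be the one nearest to this end. The label is $\{x\}\cap\{\mathsf L,\mathsf R\}$.
- If the raft is all $\mathsf D$ and its other end is free, the label is the set of colors offered at the free end.
- If the raft is all $\mathsf D$ and both ends are moored, both are labeled *open*.

**Definition 5.1.** A *decoration* $U$ consists of a coloring of the wharfs and spare ropes, and a label for each moored end. Each label is a subset of $\{\mathsf L,\mathsf R\}$, except that a raft with two moored ends may have both labeled open.

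Let $T$ be the set of tethers not colored $\mathsf O$. The *harbor* $H(T,U)$ is the colored subgraph of $\Gamma$ on the wharfs, tethers and spare ropes, with two additions:

- for each open raft, an edge between its wharfs;
- for each other moored end, one new leaf at its wharf for each color in its label, given that color.

The decoration is *legal* for $T$ if every wharf is balanced in $H(T,U)$.

**Lemma 5.2.** *If a coloring of $\Gamma$ gives rise to $T$ and $U$, then each wharf sees the same colors among $\mathsf L,\mathsf R$ in $\Gamma$ as in $H(T,U)$.*

*Proof.* Take a path in $\Gamma$ by which a wharf sees $\mathsf L$ or $\mathsf R$. Large ascents are never colored $\mathsf D$, so the path enters rafts only at moored ends. Having entered one, it may cross to another wharf, in which case the raft is open. Otherwise it stops at the first letter other than $\mathsf D$, or at a large ascent at the free end, and the color reached belongs to the label. So the path gives a walk in the harbor to the same color.

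Conversely, each added edge or leaf of the harbor stands for such a stretch in $\Gamma$, whose interior is colored $\mathsf D$. ∎

### 5.2. Completing the count

For $x,y\in\{\mathsf O,\mathsf L,\mathsf R\}$, let $a_m(\alpha,\beta;x,y)$ count the $(\alpha,\beta)$-balanced words of length $m$ whose first and last letters other than $\mathsf D$ are $x$ and $y$. The only other word is $\mathsf D^m$, which is counted by the constant sequence $1$.

**Lemma 5.3.** *These sequences all satisfy* (2).

*Proof.* Recurrence (2) has characteristic polynomial $(t-1)\chi(t)$, so it suffices to show that first differences satisfy (1). This is clear for the constant sequence.

Deleting an initial $\mathsf D$ shows that $a_{m+1}(\alpha,\beta;x,y)-a_m(\alpha,\beta;x,y)$ counts those words of length $m+1$ that begin with $x$ itself. After this letter, the automaton is in a state determined by $\alpha$ and $x$. The other $m$ letters must lead to an accepted state with letter $y$. So the difference is a sum of entries in fixed positions of $M^m$. ∎

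*Proof of Theorem 1.3.* Let $K(\mathcal R,T,U)$ record the following for each end of $\mathcal R$:

- at a moored end, its label and the colors offered by its wharf in $H(T,U)$;
- at a free end, the colors offered by its tethers and spare ropes, and the numbers of its carried ropes in $A$ and in $B$.

There are finitely many possible records $K$, independently of $W$ and $w$. A record and a coloring of the carried ropes determine the offered sets $\alpha$ and $\beta$. Let $b^K_m$ be the number of ways to color the carried ropes and choose an $(\alpha,\beta)$-balanced word of length $m$ that produces the recorded labels.

Once the ropes are colored, the labels produced by a word depend only on its first and last letters other than $\mathsf D$, or on its having none. So $b^K_m$ is a fixed finite sum of the sequences in Lemma 5.3, and it satisfies (2).

Now fix $T$, a decoration $U$, and the colors of the floats. A coloring with these data is a separate choice, for each raft, of colors for its planks and carried ropes that produce the labels in $U$. By Lemma 5.2, the wharfs of such a coloring are balanced exactly when $U$ is legal, and they offer the same colors as in the harbor. By Lemma 4.2, exactly $b^{K(\mathcal R,T,U)}_{|\mathcal R|}$ of the choices for $\mathcal R$ make its planks balanced, whatever is chosen for the other rafts.

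Hence the number of balanced colorings with these data is $\prod_{\mathcal R}b^{K(\mathcal R,T,U)}_{|\mathcal R|}$ if $U$ is legal, and zero otherwise. Sum over the data and apply Theorem 3.3. ∎

**Remark 5.4.** Some of our sequences begin with zeros, as do some in [1, Table 5], while [1, Theorem 1.6] speaks of positive integers. To obtain that wording, omit the terms of the formula that vanish and discard the sequences that are identically zero. Prefixing $\mathsf D$ to a word shows that $b^K_m$ is nondecreasing in $m$, so only finitely many zeros remain. They are no longer used and may be replaced by $1$. The sequences are then positive and satisfy (2) for all large $m$.

**Remark 5.5.** The limit of four carried ropes serves only to keep the family finite. If no ropes are carried, the same proof puts all tethers, ropes and wharfs in the outer sum, as in [1, Theorem 4.26]. Our sum can have more terms than theirs, but the terms often combine, as in the next example.

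### 5.3. Example: a wharf with several branches

Let the Coxeter graph be a tree with one branch vertex, and let $w=e$. For a given branch, let $p$ count the balanced words with label $\varnothing$. Let $q$ and $r$ count those with label $\{\mathsf R\}$ when the wharf does not and does offer $\mathsf L$, respectively. For branches of sizes $1,2,3$, the triple $(p,q,r)$ is $(2,0,1)$, $(4,1,4)$, $(10,5,13)$.

With products taken over the branches, a wharf colored $\mathsf O$ contributes $\prod(p+2q)$. A wharf colored $\mathsf L$ or $\mathsf R$ contributes $\prod(p+q+r)-\prod(p+q)$. A wharf colored $\mathsf D$ sees neither, one or both of $\mathsf L,\mathsf R$, and contributes
$$\prod p+2\Big(\prod(p+q)-\prod p\Big)+\Big(\prod(p+2r)-2\prod(p+r)+\prod p\Big).$$
Therefore
$$c_e=\prod(p+2q)+2\prod(p+q+r)+\prod(p+2r)-2\prod(p+r).$$
For $D_4$, $E_6$, $E_7$, $\widetilde E_6$ and $\widetilde E_7$ this gives $72$, $750$, $2376$, $2378$ and $7514$, in agreement with [1].

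## 6. Recovering lex-minimal presentations

A pair presenting $C$ is *lex-minimal* if $(|I|,|J|)$ is lexicographically least among such pairs. Its uniqueness, first proved in [1, Theorem 4.9], can be read off from the balanced coloring $f$ of $C$. Call a connected component of the planks colored $\mathsf D$ in $f$ a *block*.

**Corollary 6.1.** *The coset $C$ has a unique lex-minimal pair $(I^*,J^*)$. It is obtained from $f$ by recoloring with $\mathsf R$ each block that has no neighbor colored $\mathsf L$, and with $\mathsf L$ each block that has a neighbor colored $\mathsf L$ but none colored $\mathsf R$.*

*Proof.* By Theorem 3.3, changing an unbalanced plank to $\mathsf D$ does not change the coset. The planks of a recolored block cannot see the opposite color, so they can be returned to $\mathsf D$ one at a time. Hence $(I^*,J^*)$ presents $C$.

Let $(I,J)$ be any pair presenting $C$, with coloring $g$. Changing unbalanced planks to $\mathsf D$ until none remain leads from $g$ to $f$. So $g$ agrees with $f$ off the blocks and does not use $\mathsf O$ on them. An $\mathsf L$ and an $\mathsf R$ joined through $\mathsf D$'s are never changed in this process.

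Suppose that a block has a neighbor colored $\mathsf L$ and contains an $\mathsf R$ of $g$. A path through the block from this $\mathsf R$ to that neighbor contains an $\mathsf R$ and an $\mathsf L$ joined through $\mathsf D$'s. That $\mathsf R$ lies in the block and is never changed, a contradiction. Thus $I$ contains every block with a neighbor colored $\mathsf L$, which gives $I\supseteq I^*$.

Symmetrically, $wJw^{-1}$ contains every block with a neighbor colored $\mathsf R$. If $I=I^*$, it also contains every block with no neighbor colored $\mathsf L$, and so $J\supseteq J^*$. ∎
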